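\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thm-restate,xspace}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KM}{\textsc{$k$-Median}\xspace}
\newcommand{\LC}{\textsc{Label Cover}\xspace}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\calO}{\mathcal{O}}

\title{Nearly Tight Parameterized Approximation\\ for \KM without Suppliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \KM in a finite metric space where every point is a client and any point may be opened as a center. Anand and Lee gave a $1.546$-approximation in time $f(k)n^{O(1)}$, and ruled out polynomial-time ratios below $1.416$ under the Unique Games Conjecture. We improve both bounds.
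\begin{enumerate}
\item We give a $1.465$-approximation in time $f(k)n^{O(1)}$.
\item We show that every ratio below $29/20=1.45$ is NP-hard. Under the Exponential Time Hypothesis, the same bound holds against time $f(k)n^{O(1)}$, where the previous bound was $1+1/e\approx1.368$.
\end{enumerate}
Our hard instances have all distances in $\{0,1,2,3\}$. On this class we achieve the ratio $29/20+\eps$, so its parameterized threshold is exactly $29/20$. For general metrics a gap of $0.015$ remains.
\end{abstract}

\section{Introduction}

An instance of \KM consists of a (semi-)metric space $(V,d)$ on $n$ points and an integer $k$. A solution is a set $C\subseteq V$ of at most $k$ centers, and its cost is $\sum_{v\in V}d(v,C)$. In the more general \emph{supplier version}, the clients and the permitted centers are two separately specified sets.

The supplier version is now well understood. Ratios below $1+2/e\approx1.736$ are NP-hard~\cite{GK,JMS}. Cohen-Addad, Gupta, Kumar, Lee and Li~\cite{CGKLL} showed that $1+2/e$ is also the threshold for \emph{parameterized} algorithms, which run in time $f(k)n^{O(1)}$, assuming Gap-ETH. In polynomial time, the ratio $2+\eps$ of~\cite{CGLSS} was recently brought below $2$~\cite{Buhai,Byrka}, and a preprint of OpenAI~\cite{OAImedian} claims the optimal ratio $1+2/e+\eps$.

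For the original problem, the classical reduction gives only $1+1/e$, because a solution may open clients. Anand and Lee~\cite{AL} showed that this freedom really helps, by giving a parameterized $1.546$-approximation. They also proved a lower bound of $1.416$ for polynomial time under the Unique Games Conjecture (a proof of which has since been announced~\cite{OAIugc}). Their two bounds come from similar formulas, and they raised the possibility that these point to the true threshold. To our knowledge neither bound has been improved, and $1+1/e$ has remained the best lower bound for parameterized algorithms.

Our first result is a better algorithm.

\begin{restatable}{theorem}{algomain}\label{thm:algo}
There is a randomized $1.465$-approximation algorithm for \KM that runs in time $f(k)\cdot n^{O(1)}$.
\end{restatable}

The exponent of $n$ is an absolute constant, although a very large one. Our second result is a nearly matching lower bound, which does not use Unique Games.

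\begin{restatable}{theorem}{hardmain}\label{thm:hard}
For every $\eps>0$, it is NP-hard to approximate \KM within $29/20-\eps$. Assuming the Exponential Time Hypothesis (ETH), no algorithm achieves this ratio in time $f(k)\cdot n^{O(1)}$. Both statements hold even if all distances lie in $\{0,1,2,3\}$.
\end{restatable}

As usual, the lower bounds extend to randomized algorithms under the randomized versions of the assumptions. On the class of metrics in Theorem~\ref{thm:hard}, we close the gap.

\begin{restatable}{theorem}{tightmain}\label{thm:tight}
For every $\eps>0$, there is a randomized $(29/20+\eps)$-approximation algorithm for \KM on metrics with distances in $\{0,1,2,3\}$ that runs in time $f(k,\eps)\cdot n^{O_\eps(1)}$.
\end{restatable}

\subsection{Overview}

We omit arbitrarily small error terms in this overview.

\paragraph{Hardness.}
Anand and Lee suggested that \LC, combined with Feige's coverage gadget~\cite{Feige}, might improve the parameterized bound. We use the smallest case of that gadget. There are $k$ variables, each with many candidate centers. A client depends on two variables and is at distance $1$ from half of the candidates of each. In the YES case, one candidate per variable serves all clients at distance $1$. In the NO case, candidates behave as if chosen independently.

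A solution may also open a client. This puts all clients that share one of its \emph{two} variables within distance $2$. If a fraction $p$ of the budget is spent in this way, the natural strategy has average cost
\[
1+\Big(\frac{1+p}{2}\Big)^2+\Big(\frac{1-2p}{2}\Big)^2 .
\]
The minimum is $29/20$, at $p=1/5$, and we show that no strategy does better.

\paragraph{Algorithms.}
We start from the framework of~\cite{CGKLL,AL}. It guesses a \emph{leader} close to each optimal center, which confines that center to a candidate set. Anand and Lee solve an LP and, with some probability, open the leader instead of a candidate. This exchange helps one cluster. The hard instance suggests opening a client that helps two. Four ingredients make this work.

First, clients that the LP attaches to the same candidate set must be close to each other. We arrange this by a metric version of the container argument of Kleitman and Winston~\cite{KW}.

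Second, we must decide which clients to open and which of the two clusters gives up its center. We treat this as a market, in the spirit of~\cite{AD}. Two clusters share the price of a client, and a cluster pays less for a client that is farther away. At equilibrium no client is worth more than its price, which yields a guarantee for every client.

Third, two clusters that share a client are no longer rounded independently. We can take the equilibrium to be almost a forest, as in~\cite{LST}, and cut it into small blocks by shifting~\cite{Baker}. Inside a block, we draw the candidates jointly from a Sherali--Adams type relaxation~\cite{SA}. To a client, a block then looks like a single cluster.

Finally, H\"older's inequality bounds the cost of a client by separate contributions of its blocks. This takes the place of the factor-revealing programs of~\cite{AL}.

\paragraph{Discussion and Future Work.}
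We conjecture that $29/20$ is the parameterized threshold in all metrics, but we have not proved this. If an opened client helps only two clusters, then our analysis charges at least $1.457$ to a client spread evenly over three. For Theorem~\ref{thm:tight} we avoid this by first packing triples of clusters greedily. We do not know how to combine this step with distance-dependent prices, since an equilibrium with triples need not split into small blocks. In polynomial time, the gap between $29/20$ and the ratios inherited from the supplier version remains wide.

\section{Approximation algorithm}

This section proves the two algorithmic results, beginning with the following.

\algomain*

Section~\ref{sec:algo} describes the algorithm. Section~\ref{sec:market} constructs a random solution against which we compare its output. Sections~\ref{sec:blocks} and~\ref{sec:holder} reduce the analysis to two explicit inequalities, which Section~\ref{sec:calc} proves. Section~\ref{sec:tight} proves Theorem~\ref{thm:tight}. Throughout, $\eps\le1/100$ is a small positive constant.

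\subsection{Algorithm}\label{sec:algo}

By a standard reduction~\cite{CGKLL}, at the loss of a factor $1+o(1)$, we may assume that all nonzero distances are within a factor $n^{O(1)}$ of each other. We then pass to a coreset.

\begin{theorem}[\cite{Chen,FL}]
In randomized polynomial time, one can find a set $P\subseteq V$ of size $(k\log n/\eps)^{O(1)}$ and weights $w_v>0$ such that, with high probability, $\sum_{v\in P}w_vd(v,C)\in(1\pm\eps)\sum_{v\in V}d(v,C)$ for every set $C$ of at most $k$ centers.
\end{theorem}

From now on, costs refer to $(P,w)$. Let $C^*=\{c_1^*,\dots,c_k^*\}\subseteq V$ be an optimal solution, of cost $\OPT$. For each $i\in[k]$ we guess a point $\ell_i\in P$ nearest to $c_i^*$. We also guess a number $R_i$, either $0$ or a power of $1+\eps$, with $R_i\le d(\ell_i,c_i^*)\le(1+\eps)R_i$. Then $c_i^*$ lies in
\[
C_i^0=\{c\in V:\ d(c,P)\ge R_i,\ \ d(c,\ell_i)\le(1+\eps)R_i\}.
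\]
Put $D_v=\min_i\big(d(v,\ell_i)+(1+\eps)R_i\big)$ and $P_i=\{v\in P:R_i\le D_v\}$. The triangle inequality gives $d(v,C^*)\le D_v\le4\,d(v,C^*)$ for $v\in P$. Hence $P_i$ contains every point of $P$ served by $c_i^*$, and $R_i\,w(P_i)\le4\,\OPT$.

For a nonempty set $C_i\subseteq C_i^0$, write $\rho_i(v)=d(v,C_i)$. For all $v\in P$ and $c\in C_i$,
\begin{equation}\label{eq:backup}
R_i\le\rho_i(v)\le d(v,c)\le\rho_i(v)+2(1+\eps)R_i .
\end{equation}
We would like $C_i$ to act as a single point through which any two clients can be connected. We measure its failure to do so by the \emph{defect}
\[
\Delta_i(u,v)=\max\{0,\ d(u,v)-\rho_i(u)-\rho_i(v)-\eps R_i\}.
\]

\begin{lemma}\label{lem:container}
In time $f(k,\eps)n^{O(1)}$ one can list choices of $(\ell_i,R_i,C_i)_{i\in[k]}$ such that, for one of them, $\ell_i$ and $R_i$ are as above, $c_i^*\in C_i\subseteq C_i^0$, and
\[
\sum_{v\in P_i}w_v\Delta_i(u,v)\le\frac{4\eps}{k}\,\OPT\qquad\text{for all }i\in[k],\ u\in P .
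\]
\end{lemma}

\begin{proof}
Fix $i$ and start with $C_i=C_i^0$. If $R_i=0$, all defects vanish. Otherwise, repeat the following while some $u\in P$ has $\sum_{v\in P_i}w_v\Delta_i(u,v)>(\eps/k)R_i\,w(P_i)$. Take the first such $u$. Split $C_i$ into the \emph{near} part $\{c\in C_i:d(u,c)\le\rho_i(u)+\eps R_i\}$ and the remaining \emph{far} part, and keep the part containing $c_i^*$. When the process stops, the required bound holds.

After a near step, every remaining $c$ satisfies $d(v,c)\ge d(u,v)-\rho_i(u)-\eps R_i$, with the old value of $\rho_i(u)$. So each $\rho_i(v)$ grows by at least $\Delta_i(u,v)$. After a far step, $\rho_i(u)$ grows by more than $\eps R_i$. By~\eqref{eq:backup}, each $\rho_i(v)$ grows by at most $4R_i$ in total. There are therefore at most $4k/\eps$ near steps and at most $4|P|/\eps$ far steps.

The positions of the near steps determine the outcome. Including the guesses of $\ell_i$ and $R_i$, there are $(k\log n/\eps)^{O(k^2/\eps)}\le f(k,\eps)\,n$ possibilities for all $i$ together.
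\end{proof}

Let $L=L(\eps)\ge3$ be the constant of Lemma~\ref{lem:cut} below. For each nonempty $B\subseteq[k]$ with $|B|\le L$, let $C_B=\prod_{i\in B}C_i$. Our LP has a distribution $y$ on each $C_B$. All variables are nonnegative, and $x_{v,i,c}=0$ unless $v\in P_i$.
\begin{align*}
\min\quad&\sum_{v\in P}w_v\,LP(v), &&\text{where } LP(v)=\sum_{i\in[k]}\sum_{c\in C_i}d(v,c)\,x_{v,i,c},\\
\text{s.t.}\quad&\sum_{i\in[k]}\sum_{c\in C_i}x_{v,i,c}=1&&\forall v\in P,\\
&\sum_{\bc\in C_B}y_{\bc}=1&&\forall B,\\
&\sum_{i\in B}z_{v,i,\bc}\le y_{\bc}&&\forall v\in P,\ B,\ \bc\in C_B,\\
&\sum_{\bc\in C_B:\,c_i=c}z_{v,i,\bc}=x_{v,i,c}&&\forall v\in P,\ B,\ i\in B,\ c\in C_i .
\end{align*}
For the correct choice in Lemma~\ref{lem:container}, $C^*$ gives a feasible solution, so the LP value is at most $\OPT$.

\begin{center}\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm.} For every choice listed in Lemma~\ref{lem:container} whose LP is feasible, solve the LP. Then, for every partition of $[k]$ into \emph{blocks} of size at most $L$:
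\begin{enumerate}
\item Independently for each block $B$, draw $(c_i)_{i\in B}\in C_B$ according to $y$.
\item For all $K\subseteq[k]$ and $U\subseteq P$ with $|U|\le|K|$, evaluate the solution $U\cup\{c_i:i\notin K\}$.
\end{enumerate}
Return the cheapest solution found.
\end{minipage}}\end{center}

The running time is $f(k,\eps)n^{O(L)}$. To bound the expected cost, we fix the correct choice and exhibit a random partition and a random pair $(U,K)$ that do well. The algorithm never has to compute them. Since the output always costs at least $\OPT$, Markov's inequality and repetition turn a bound in expectation into a bound with high probability, at the loss of another $\eps$.

\subsection{Analysis: Pricing the exchanges}\label{sec:market}

Call an index $i$ \emph{fixed} if $R_i=0$. Fixed indices always keep their centers. An \emph{offer} is a pair $o=(u,S)$, where $u\in P$ and $S$ is a nonempty set of non-fixed indices. We write $i\in o$ for $i\in S$, and call $h_{o,i}=\rho_i(u)>0$ the \emph{level} of $o$ at $i$. To \emph{accept} $o$ is to add $u$ to $U$ and one index of $S$ to $K$. That index is \emph{closed}, and all indices of $S$ are \emph{touched}.

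Let $\calO$ be a family of offers of size one or two, such that $(u,\{i,j\})\in\calO$ implies $(u,\{i\}),(u,\{j\})\in\calO$. Let $I$ be the set of indices that occur in $\calO$, and let $r_i=\min_{o\ni i}h_{o,i}$. Given numbers $\theta_i$, the \emph{price} that $i$ pays for $o$ is
\[
\pi_{o,i}=\theta_i-\frac{1}{0.46}\ln\frac{h_{o,i}}{r_i}.
\]
A price will be the probability that $i$ is closed when $o$ is accepted. Fix a continuous \emph{demand} function $T:[0,1]\to[1/5,2/3]$, extended to $\mathbb R$ by its values at the endpoints. It says how often an index is to be touched at a given price. Given \emph{rates} $\xi_o\ge0$, the \emph{load} of $i$ is
\[
\lambda_i(\xi)=\sum_{o\ni i}\frac{\xi_o}{T(\pi_{o,i})}.
\]
The \emph{graph of $\xi$} is the multigraph on $I$ whose edges are the offers of size two with positive rate.

\begin{lemma}\label{lem:market}
There are $\theta$ and $\xi$ such that:
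\begin{enumerate}
\item[(a)] $\sum_{i\in o}\pi_{o,i}\le1$ for every $o\in\calO$;
\item[(b)] if $\xi_o>0$, then the prices of $o$ are nonnegative and sum to $1$;
\item[(c)] $\lambda_i(\xi)=1$ for every $i\in I$;
\item[(d)] every component of the graph of $\xi$ has at most one cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the continuous map on $[0,1]^{\calO}\times[0,2]^I$ given by
\[
\xi_o\mapsto\xi_o+\sum_{i\in o}\pi_{o,i}-1,\qquad \theta_i\mapsto\theta_i+1-\lambda_i(\xi),
\]
with each coordinate clipped to its interval. By Brouwer's theorem it has a fixed point. There, an offer of total price above $1$ has rate $1$, and one of total price below $1$ has rate $0$. Likewise, $\lambda_i>1$ forces $\theta_i=0$, and $\lambda_i<1$ forces $\theta_i=2$.

Suppose an offer has total price above $1$. Then its indices have load at least $3/2$, so they have $\theta_i=0$ and nonpositive prices. This contradiction proves (a). Applying (a) to an offer $(u,\{i\})$ of level $r_i$ gives $\theta_i\le1$, and hence $\lambda_i\ge1$. All prices are thus at most $1$, so an offer of total price $1$ has no negative price. This proves (b).

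If $\lambda_i>1$, then $\theta_i=0$. So every offer of positive rate containing $i$ has the form $(u,\{i,j\})$, where $j$ pays $1$. Move rate from such offers to the corresponding offers $(u,\{j\})$ until $\lambda_i=1$. This preserves (b) and all other loads, so we obtain (c).

Finally, keep $\theta$ and replace $\xi$ by a vertex of the polytope of nonnegative vectors that satisfy (c) and are supported on offers of total price $1$. The columns of (c) in its support are linearly independent. So no component contains more offers than indices, which gives (d).
\end{proof}

\begin{lemma}\label{lem:cut}
There are a constant $L=L(\eps)$ and a random vector $\xi'\ge0$, supported within the support of $\xi$, with the following properties. Always, $\lambda_i(\xi')\le1$ for all $i$, and every component of the graph of $\xi'$ has at most $L$ indices. Moreover, $\E[\lambda_i(\xi')]\ge1-11\eps$ for all $i$.
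\end{lemma}

\begin{proof}
Let $\delta=\eps^3/5$. Multiply $\xi$ by $1-\eps$. Then round each rate below $\delta$ to $0$ or $\delta$, independently and preserving its mean. Every load now has mean $1-\eps$ and variance at most $5\delta=\eps^3$. Conditioned on the rate of any one offer, its mean is at most $1-\eps/2$, so by Chebyshev's inequality it exceeds $1$ with probability at most $4\eps$. Delete every offer that contains an index of load above $1$. Conditioned on its rate, each offer is deleted with probability at most $8\eps$. The remaining graph has degree at most $1/\delta$.

Let $D=\lceil1/\eps\rceil$. From every cycle longer than $D$, delete a uniformly random edge. In each component, measure depth from the remaining cycle, or from an arbitrary root if there is none. Choose a uniformly random residue modulo $D$, and delete all edges between depths $j$ and $j+1$ for $j$ in this residue class. These two steps delete each edge with probability at most $2\eps$, and leave components of size at most $L=\lceil D\delta^{-D}\rceil$. Finally, $(1-\eps)(1-8\eps)(1-2\eps)\ge1-11\eps$.
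\end{proof}

\paragraph{The random solution.}
Draw $\xi'$. The blocks are the components of its graph, together with a singleton for each index outside $I$.

Regard an offer of size one as an edge to a private dummy vertex. The rates at each vertex sum to at most $2/3$, so an odd set $Q$ of at least three vertices spans rate at most $|Q|/3\le(|Q|-1)/2$. By Edmonds' description of the matching polytope~\cite{Edmonds}, $\xi'$ is a convex combination of matchings. Independently in each block, we can therefore accept a random set of disjoint offers that contains each $o$ with probability $\xi'_o$. For each accepted $o$, we close one index $i\in o$, chosen with probability $\pi_{o,i}$. Then $|U|\le|K|$, as required.

It is convenient to describe what happens to a single index $i\in I$ in two stages. First it receives a \emph{type}. This is the offer $o\ni i$ with probability $\xi'_o/T(\pi_{o,i})$, and \emph{null} with the remaining probability $1-\lambda_i(\xi')$. A null index is not touched. An index of type $o$, with $\pi=\pi_{o,i}$, is touched by $o$ with probability $\tau$ and closed with probability $p$, where
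\begin{equation}\label{eq:ptau}
\tau=T(\pi),\qquad p=\pi\,T(\pi).
\end{equation}
This description gives the correct distribution. So we may attach types to the indices by using extra randomness, independently in different blocks.

\subsection{Simplifying blocks}\label{sec:blocks}

Fix $\xi'$ and a point $v\in P$. For a block $B$, let $\mu_B=\sum_{i\in B}\sum_cx_{v,i,c}$, and ignore blocks with $\mu_B=0$. Thus $\sum_B\mu_B=1$.

After the tuple $\bc\in C_B$ is drawn, let $v$ \emph{hit} at most one index of $B$, hitting $i$ with probability $z_{v,i,\bc}/y_\bc$. If it hits $i$, put $(i_B,s_B)=(i,d(v,c_i))$. If it hits nothing, draw a pair $(i,c)$ with $i\in B$ and probability $x_{v,i,c}/\mu_B$, and put $(i_B,s_B)=(i,d(v,c))$. By the last LP constraint, a hit occurs with probability $\mu_B$, \emph{independently} of $(i_B,s_B)$. All of this is independent of the accepted offers. We also have $v\in P_{i_B}$ and $s_B\ge\rho_{i_B}(v)$.

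Now condition on all pairs $(i_B,s_B)$ and on the types of the indices $i_B$. Call $B$ \emph{regular} if $i_B$ is neither fixed nor null. For a regular block, let $h_B$ be the level at $i_B$ of its type, let $p_B,\tau_B$ be given by~\eqref{eq:ptau}, and define
\[
X_B=\begin{cases}
s_B&\text{if $v$ hits $i_B$ and $i_B$ is not closed},\\
s_B+h_B&\text{otherwise, if $i_B$ is touched},\\
s_B+2\min(s_B,h_B)&\text{otherwise.}
\end{cases}
\]
The first case has probability $(1-p_B)\mu_B$, and the third has probability $(1-\tau_B)(1-\mu_B)$. Put $s_B'=3s_B$ if $i_B$ is null, and $s'_B=s_B$ otherwise. For a block that is not regular, put $X_B=s'_B$. Under our conditioning, the variables $X_B$ are independent.

\begin{lemma}\label{lem:reduce}
Let $Y_v=\min_BX_B$. Suppose that $\E[Y_v]\le\alpha\sum_B\mu_Bs_B'$ for every $v$ and every outcome of the conditioning, where $\alpha\le2$. Then the expected cost of the algorithm is at most $(\alpha+O(\eps))\OPT$.
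\end{lemma}

\begin{proof}
Consider a block $B$ and let $i=i_B$. If $i$ is fixed, or in the first case above, $c_i$ is open and at distance $s_B$ from $v$. If $i$ is touched by the offer $(u,S)$, then
\[
d(v,u)\le\rho_i(v)+\rho_i(u)+\eps R_i+\Delta_i(u,v)\le s_B+(1+\eps)h_B+\Delta_i(u,v).
\]
If $i$ is not touched, then $c_i$ is open, and~\eqref{eq:backup} gives $d(v,c_i)\le s_B+2(1+\eps)R_i$. Here $R_i\le s_B$, and also $R_i\le h_B$ if $B$ is regular. So $v$ pays at most $(1+\eps)Y_v$, plus possibly one defect.

Each index is touched at most once, so by Lemma~\ref{lem:container} the defects contribute at most $4\eps\,\OPT$ in total. An index is null with probability at most $11\eps$, and the LP solution does not depend on $\xi'$. Hence the unconditional expectation of $\sum_B\mu_Bs'_B$ is at most $(1+22\eps)LP(v)$. Summing over $v$ proves the lemma.
\end{proof}

\subsection{Simplifying distances}\label{sec:holder}

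For Theorem~\ref{thm:algo}, let $\calO$ consist of all offers of size one or two, and let
\[
T(\pi)=\min\{0.46,\ 0.23/\pi\}.
\]
We reparameterize a price $\pi\in[0,1]$ by $\sigma=0.46(\pi-\frac12)\in[-0.23,0.23]$. Then~\eqref{eq:ptau} becomes
\begin{equation}\label{eq:sigma}
(p,\tau)=\begin{cases}(0.23+\sigma,\ 0.46)&\text{if }\sigma\le0,\\[2pt]
\big(0.23,\ 0.46\cdot\frac{0.23}{0.23+\sigma}\big)&\text{if }\sigma\ge0.\end{cases}
\end{equation}
For a regular block $B$, let $\sigma_B$ correspond to the price that $i_B$ pays for its type, and put
\[
t_B=\sigma_B+\ln(h_B/s_B).
\]
The next step is the only use of the equilibrium condition (a). With $i=i_B$, we have
\[
t_B=0.46\big(\theta_i-\tfrac12\big)-\ln(s_B/r_i)\le0.46\big(\theta_i-\tfrac12\big)-\ln(\rho_i(v)/r_i).
\]
The right side is $0.46(\pi-\frac12)$ for the price $\pi$ that $i$ would pay for the point $v$ itself. So Lemma~\ref{lem:market}(a), applied to the offers $(v,\{i_B\})$ and $(v,\{i_B,i_{B'}\})$, gives
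\begin{equation}\label{eq:tt}
t_B\le0.23\qquad\text{and}\qquad t_B+t_{B'}\le0\quad\text{for distinct regular blocks }B,B'.
\end{equation}
In particular, $h_B/s_B\le e^{0.46}<2$, so the three values of $X_B$ are in increasing order.

For $\mu\in(0,1]$, $|\sigma|\le0.23$ and $t\le0.23$, let $\eta=e^{t-\sigma}$, take $(p,\tau)$ from~\eqref{eq:sigma}, and define
\begin{gather*}
a_p(\mu)=\big(1-(1-p)\mu\big)^{1/\mu},\qquad b_\tau(\mu)=\big((1-\tau)(1-\mu)\big)^{1/\mu},\\
N(\mu,\sigma,t)=\eta\,a_p(\mu)+\min(\eta,2-\eta)\,b_\tau(\mu).
\end{gather*}
Let $N_B=N(\mu_B,\sigma_B,t_B)$ if $B$ is regular, and $N_B=0$ otherwise. The definition of $X_B$ gives
\[
\int_0^\infty\Pr[X_B>x]^{1/\mu_B}\,dx=s_B'(1+N_B).
\]
We apply H\"older's inequality with exponents $1/\mu_B$, and then the weighted AM--GM inequality twice:
\begin{equation}\label{eq:holder}
\E[Y_v]=\int_0^\infty\prod_B\Pr[X_B>x]\,dx\le\prod_B\big(s_B'(1+N_B)\big)^{\mu_B}\le\Big(1+\sum_B\mu_BN_B\Big)\sum_B\mu_Bs_B' .
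\end{equation}
The distances have now been separated from the rest. It remains to bound $N$.

\begin{lemma}\label{lem:num}
Let $\gamma=0.4645$ and $N=N(\mu,\sigma,t)$. Then
\begin{enumerate}
\item[(i)] $N\le\gamma e^t$;
\item[(ii)] if $t\ge0$, then $\mu N+(1-\mu)\gamma e^{-t}\le\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
If $t_B\le0$ for all regular $B$, then $\sum_B\mu_BN_B\le\gamma$ by (i). Otherwise some regular block has $t_B>0$. By~\eqref{eq:tt} and (i), every other block has $N_{B'}\le\gamma e^{-t_B}$, and (ii) gives the same conclusion. By~\eqref{eq:holder}, Lemma~\ref{lem:reduce} applies with $\alpha=1.4645$. For a small enough absolute constant $\eps$, the ratio is below $1.465$ after all losses.
\end{proof}

\subsection{Final calculations}\label{sec:calc}

We now prove Lemma~\ref{lem:num}. Write $m=1/\mu$, $a=a_{0.23}$ and $b=b_{0.46}$. The expansions
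\[
\ln a=-\sum_{j\ge1}\frac{0.77^j\mu^{j-1}}{j},\qquad \ln b=\frac{\ln0.54}{\mu}-\sum_{j\ge1}\frac{\mu^{j-1}}{j}
\]
show that $\ln a$ and $\ln b$ are concave in $\mu$, and that $a$ is decreasing. Comparing power series also gives $m\ln(1-\mu)\le-1+\ln(1-\mu/2)$, that is,
\begin{equation}\label{eq:e}
m(1-\mu)^m\le(m-\tfrac12)/e .
\end{equation}
We use the following values, rounded to the digits shown.
\[
\begin{array}{c|cccc}
\mu&a&(\ln a)'&b&(\ln b)'\\\hline
1/3&0.41072&-0.4381&0.04666&4.6949\\
2/5&0.39835&-0.4807&0.05975&2.8772\\
1/2&0.37823&-0.5595&&\\
5/8&0.34989&-0.6947&&
\end{array}
\]

\begin{lemma}\label{lem:b}
For all $\mu$ we have $b\le0.078$. If $\sigma\ge0$, then $b_\tau\le0.0856+0.367\sigma$.
\end{lemma}

\begin{proof}
Suppose $\beta\in(0,1)$ satisfies $1-\tau\le e\beta\ln(1/\beta)$. Since $e^x\ge ex$,
\[
\beta^\mu=\beta e^{(1-\mu)\ln(1/\beta)}\ge(1-\tau)(1-\mu),
\]
and so $b_\tau\le\beta$. The condition holds for $(\tau,\beta)=(0.46,0.078)$ and for $(0.23,0.149)$.

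For $\sigma\ge0$ we have $\tau=0.46(1-\zeta)$, where $\zeta=\sigma/(0.23+\sigma)\in[0,\frac12]$. As $b_\tau$ is convex in $\tau$, we get $b_\tau\le0.078+0.142\zeta$. Finally, $\zeta$ is concave in $\sigma$, and its tangent at $\zeta=0.23$ gives $\zeta\le0.23^2+0.77^2\sigma/0.23$.
\end{proof}

\begin{lemma}\label{lem:base}
We have $a+b\le\gamma$ for $\mu\le1/4$, and $a+b\le0.46$ for $\mu\ge1/4$.
\end{lemma}

\begin{proof}
For $\mu\le1/4$, we have $a\le e^{-0.77-0.296\mu}\le0.4631-0.13\mu$. By~\eqref{eq:e}, we also have $b\le\mu(m-\frac12)0.54^m/e\le0.11\mu$. For $\mu\ge1/2$, we have $a+b\le0.3783+0.078$.

In between, replace $\ln a$ and $\ln b$ by their tangents at a common point. This bounds $a+b$ by a convex function, so it suffices to check endpoints. On $[0.25,0.36]$, the tangents at $1/3$ give values below $0.4577$ and $0.4590$. On $[0.36,0.5]$, the tangents at $2/5$ give values below $0.4595$ at both ends.
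\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:num}(i)]
Since $N\le e^{t-\sigma}(a_p+b_\tau)$, it suffices to show that $a_p+b_\tau\le\gamma e^\sigma$.

Let $\sigma\le0$, and put $A=1-(1-p)\mu$. The derivative of $e^{-\sigma}(a_p+b)$ in $\sigma$ has the sign of
\[
A^{m-1}(1-A)-b\ \ge\ \mu(1-\mu)^{m-1}\big(0.77-(m-1)0.54^m\big)\ \ge\ 0 .
\]
So this case follows from Lemma~\ref{lem:base}, which is the case $\sigma=0$.

Let $\sigma\ge0$. Here $a_p=a$ and $\tau=0.1058/(0.23+\sigma)$. By~\eqref{eq:e},
\begin{equation}\label{eq:der}
\frac{\partial b_\tau}{\partial\sigma}=\frac{m(1-\mu)^m(1-\tau)^{m-1}\tau^2}{0.1058}\le\frac{(m-\frac12)(1-\tau)^{m-1}\tau^2}{0.1058\,e}.
\end{equation}
If $m\ge4$, the last numerator is largest at $\tau=2/(m+1)$. Its value there is $\frac{4m-2}{(m+1)^2}\big(\frac{m-1}{m+1}\big)^{m-1}$, which decreases in $m$ and is below $0.121$ at $m=4$. So the derivative is below $0.421$, and $a+b_\tau\le\gamma(1+\sigma)$.

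If $m\le4$, let $x=-\ln(1-\tau)\le0.6162$. Maximizing over $m$ gives $(m-\frac12)(1-\tau)^{m-1}\le e^{x/2}/(ex)$. Also, $\tau e^{x/2}/x=\sinh(x/2)/(x/2)\le1.016$. So~\eqref{eq:der} is at most $1.016e^{-2}/(0.23+\sigma)\le0.138/(0.23+\sigma)$. Integrating, and bounding the logarithm by its tangent at $1.3$,
\[
a+b_\tau\le0.46+0.138\ln(1+\sigma/0.23)\le0.4644+0.462\sigma\le\gamma(1+\sigma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:num}(ii)]
With $\kappa=(1-\mu)/\mu$, the claim reads
\[
N\le H(t):=\gamma\big(1+\kappa(1-e^{-t})\big).
\]
If $e^t\le\kappa$, then $\gamma e^t\le H(t)$ and we are done by (i). So assume $e^t>\kappa$. Then $\mu>2/5$, and hence $a\le0.3984$. Put $G(t)=a+0.0856+0.367t$. We first show that $N\le\max\{G(t),0.367\}$.
\begin{itemize}
\item If $\sigma\le0$, then $\eta\ge e^t$. Also $\eta a_p\le e^ta$, because $\partial_p\ln a_p\ge1$. So $N$ is at most its value at $\sigma=0$, which the next case covers.
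\item If $0\le\sigma\le t$, let $\beta=0.0856+0.367\sigma$. By Lemma~\ref{lem:b}, $N\le a+\beta+(\eta-1)(a-\beta)$. Here $0\le\eta-1\le1.125(t-\sigma)$ and $a-\beta\le0.3128$, so $N\le G(t)$.
\item If $\sigma\ge t$, then $N\le e^{t-\sigma}\big(G(t)+0.367(\sigma-t)\big)\le\max\{G(t),0.367\}$.
\end{itemize}
It remains to show that $G\le H$ on the interval $[\max(0,\ln\kappa),\,0.23]$. Since $G$ is linear and $H$ is concave, we check the endpoints.

At $t=0.23$, it suffices that $a\le0.199+0.0954/\mu$. The function $\ln(0.199+0.0954/\mu)-\ln a$ is convex. At $\mu=5/8$, its value exceeds $0.004$ and its derivative is below $0.001$ in absolute value. So it is positive on $(0,1]$.

If $\mu\ge1/2$, the left endpoint is $0$, and $G(0)\le0.3783+0.0856<\gamma$. If $\mu<1/2$, the left endpoint is $\ln\kappa$, which is at least $4(\frac12-\mu)$. The tangent of $\ln a$ at $1/2$ then gives $a\le0.3783\,\kappa^{0.14}\le0.3783+0.053(\kappa-1)$. Hence
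\[
G(\ln\kappa)\le0.4639+0.42(\kappa-1)\le\gamma\kappa=H(\ln\kappa).\qedhere
\]
\end{proof}

\subsection{Small integer distances}\label{sec:tight}

\tightmain*

The algorithm is the same, but we compare it with a different random solution. Call an offer a \emph{unit} offer if all its levels equal $1$. Choose a maximal family of pairwise disjoint unit offers of size three. Each of these \emph{triples} forms a block. It is accepted with probability $3/5$, and then a uniformly random member is closed. Its members thus have $(p,\tau)=(1/5,3/5)$ and level $1$, and they are never null.

Let $\calO$ consist of the unit offers of size one or two that avoid the triples. Apply Section~\ref{sec:market} with
\[
T(\pi)=\min\{3/5,\ 1/(5\pi)\}.
\]
Since all levels equal $1$, we have $\pi_{o,i}=\theta_i$. Every non-null index of $I$ has $p\le1/5\le\tau$. Moreover, if $(u,\{i,j\})\in\calO$, then
\begin{equation}\label{eq:pair}
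\big(1-T(\theta_i)\big)\big(1-T(\theta_j)\big)\le0.36 .
\end{equation}
Indeed, if one of the two prices is at most $1/3$, the product is at most $0.4\cdot0.8$. Otherwise, $\theta_i+\theta_j\le1$ gives $T(\theta_i)+T(\theta_j)\ge4/5$, and we apply AM--GM.

A non-fixed index that lies in no unit offer is never touched and forms its own block. For such a block we have $s'_B=s_B\ge2$, and we let $X_B=s_B$ on a hit and $X_B=3s_B$ otherwise. Since no distance exceeds $3$, the proof of Lemma~\ref{lem:reduce} remains valid with $Y_v=\min\{3,\min_BX_B\}$.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
We verify the hypothesis of Lemma~\ref{lem:reduce} with $\alpha=1.45$. If some fixed $i_B$ has $s_B\le1$, then $Y_v\le\min_Bs_B'$ and we are done. Otherwise, call $B$ \emph{near} if $s'_B=1$. Near blocks are regular, and all other blocks have $s'_B\ge2$. Let $q$ be the number of near blocks.

Suppose $q=0$, and let $\nu$ be the total mass $\sum\mu_B$ of the blocks with $s_B'=2$. Each such block has $X_B=2$ with probability at least $0.8\mu_B$. So
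\[
\E[Y_v]\le2+e^{-0.8\nu}\le3-\nu/2\le1.45(3-\nu)\le1.45\sum_B\mu_Bs'_B .
\]

Now let $q\ge1$, and let $x$ be the total mass of the blocks that are not near. Then $\sum_B\mu_Bs'_B\ge1+x$ and $\E[Y_v]\le1+Z$, where
\[
Z=\prod_{B\text{ near}}(1-0.8\mu_B)+\prod_{B\text{ near}}(1-\tau_B)(1-\mu_B).
\]
We must show that $Z\le0.45+1.45x$. If $q=1$, then $Z\le0.2+1.6x$, which suffices because $x\le1$.

Let $q\ge2$. Every near block has $\rho_{i_B}(v)=1$. By maximality, at most two of these indices $i_B$ lie outside the triples. If exactly two do, they form an offer of $\calO$ with $v$, and~\eqref{eq:pair} applies. In all cases, $\prod_{B\text{ near}}(1-\tau_B)\le0.36\cdot0.4^{q-2}$. By AM--GM,
\[
\prod_{B\text{ near}}(1-0.8\mu_B)\le\Big(1-\frac{0.8}{q}\Big)^q+0.8x,\qquad \prod_{B\text{ near}}(1-\mu_B)\le\Big(1-\frac1q\Big)^q+x .
\]
Therefore $Z\le\psi(q)+1.16x$, where
\[
\psi(q)=(1-0.8/q)^q+0.36\cdot0.4^{q-2}(1-1/q)^q .
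\]
We have $\psi(2)=0.45$ and $\psi(3)<0.438$. For $4\le q\le7$, we have $\psi(q)\le(1-0.8/7)^7+0.0576/e<0.449$. For $q\ge8$, we have $\psi(q)\le e^{-0.8}+0.36\cdot0.4^6/e<0.4499$.
\end{proof}

\section{Hardness}

This section proves the lower bound.

\hardmain*

An instance of \LC consists of a bipartite multigraph $(A\cup W,E)$ in which all vertices of $A$ have the same degree, alphabets $\Sigma$ and $\Gamma$, and a map $\phi_g:\Sigma\to\Gamma$ for every edge $g$. A labeling $\ell$ gives labels from $\Sigma$ to $A$ and labels from $\Gamma$ to $W$. It satisfies $g=(a,w)$ if $\phi_g(\ell(a))=\ell(w)$. The \emph{value} of the instance is the largest fraction of edges satisfied by a labeling.

\begin{theorem}[\cite{ALMSS,AS,GLRSW,Rao}]\label{thm:lc}
For every $\eps>0$, it is NP-hard to distinguish \LC instances of value $1$ from those of value at most $\eps$. Assuming ETH, this cannot be done in time $f(|A|)$ times a polynomial in the input size.
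\end{theorem}

For completeness, we recall how this form follows from the cited results. The PCP theorem~\cite{ALMSS,AS} shows that 2-CSP with perfect completeness and a constant gap is NP-hard. Guruswami, Lin, Ren, Sun and Wu~\cite{GLRSW} show that, under ETH, this gap problem is not fixed-parameter tractable in the number of variables. By merging parallel constraints and rounding their multiplicities, we may take the number of constraints to be bounded by a function of that parameter. The constraint--variable game is then a \LC instance in which $A$ has degree $2$ and $|A|$ is the number of constraints. By Rao's theorem~\cite{Rao}, a number of parallel repetitions that does not depend on the alphabets brings the soundness down to $\eps$.

\subsection{Reduction from \LC}

Let $k=|A|$. Fix a distribution on functions $\chi:\Gamma\to\{0,1\}$ under which any four values are independent and uniform. Such a distribution with support of size $|\Gamma|^{O(1)}$ can be built in polynomial time~\cite{ABI}.

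A \emph{test} $(g,g',\chi)$ is sampled as follows. Choose a uniformly random edge $g=(a,w)$, a uniformly random edge $g'=(a',w)$ at the same vertex $w$, and an independent $\chi$. Each of $a$ and $a'$ is uniform on $A$. Given $w$, the edges $g$ and $g'$ are independent and identically distributed.

Let $J$ be the number of tests in the support, and let $M=\lceil(k|\Sigma|+J)/\eps\rceil$. We build a bipartite graph.
\begin{itemize}
\item There is a \emph{label point} $(a,s)$ for every $a\in A$ and $s\in\Sigma$.
\item For every test of probability $q$, there are $\lceil qM\rceil$ \emph{test points}.
\item Each point of the test $(g,g',\chi)$ is adjacent to $(a,s)$ whenever $\chi(\phi_g(s))=1$, and to $(a',s)$ whenever $\chi(\phi_{g'}(s))=0$.
\end{itemize}
The metric is the shortest-path distance in this graph, truncated at $3$. The construction takes polynomial time, and the parameter is $k=|A|$.

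\paragraph{Completeness.}
Let $\ell$ satisfy every edge, and open the $k$ points $(a,\ell(a))$. In every test, $\phi_g(\ell(a))=\phi_{g'}(\ell(a'))=\ell(w)$. Whatever the value of $\chi(\ell(w))$, the points of this test have an open neighbor. The cost is at most $M+J+3k|\Sigma|\le(1+3\eps)M$.

\paragraph{Soundness.}
Suppose that the value is at most $\eps$, and consider any set of at most $k$ centers. Let $\Lambda_a$ be the set of labels $s$ for which $(a,s)$ is open, and let $t_a=|\Lambda_a|$. Let $S\subseteq A$ consist of the vertices $a,a'$ of all tests that have an open point. Each open test point contributes at most two vertices, so for a uniformly random $a\in A$,
\begin{equation}\label{eq:budget}
\E[t_a]+\tfrac12\Pr[a\in S]\le1 .
\end{equation}

Call a test \emph{missed} if its points have no open neighbor. A point of a missed test that is not itself open pays at least $2$. If moreover $a,a'\notin S$, then it shares no neighbor with an open test point, and it pays $3$ because the graph is bipartite. Hence
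\begin{equation}\label{eq:cost}
\mathrm{cost}\ge M\big(1+\Pr[\text{missed}]+\Pr[\text{missed and }a,a'\notin S]\big)-3k .
\end{equation}

Say that $(g,g')$ \emph{collides} if $t_a,t_{a'}\le2$ and $\phi_g(\Lambda_a)\cap\phi_{g'}(\Lambda_{a'})\ne\emptyset$. We claim that this has probability at most $4\eps$. Draw two independent labelings $\ell,\ell'$ of $A$, each choosing a uniformly random label from every nonempty list $\Lambda_a$. A colliding pair has $\phi_g(\ell(a))=\phi_{g'}(\ell'(a'))$ with probability at least $1/4$. On the other hand, for fixed $\ell$ and $\ell'$, this equality holds with probability at most
\[
\E_w\max_{r\in\Gamma}\Pr_{g}\big[\phi_g(\ell(a))=r\mid w\big]\le\eps ,
\]
because the maximizers extend $\ell$ to a labeling of $W$. This proves the claim.

Put $F(a)=2^{-t_a}$ if $t_a\le2$, and $F(a)=0$ otherwise. A test is missed exactly when $\chi$ equals $0$ on $\phi_g(\Lambda_a)$ and equals $1$ on $\phi_{g'}(\Lambda_{a'})$. By four-wise independence, if $(g,g')$ does not collide, this has probability at least $F(a)F(a')$. Let
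\[
\alpha=\E[F(a)],\qquad\beta=\E[F(a)\mathbf 1_{a\notin S}].
\]
Since $a$ and $a'$ are independent and identically distributed given $w$, we have $\E[F(a)F(a')]\ge\alpha^2$, and likewise for $\beta$. So~\eqref{eq:cost} gives
\[
\mathrm{cost}\ge M\,(1+\alpha^2+\beta^2-11\eps).
\]

Finally, checking the cases $t_a=0,1,2$ and $t_a\ge3$ shows that
\[
1.8F(a)+0.6\,t_a\ge1.5\qquad\text{and}\qquad1.2F(a)+0.6\,t_a+0.3\ge1.5 .
\]
Use the first inequality for $a\notin S$ and the second for $a\in S$. Averaging over $a$ and applying~\eqref{eq:budget}, we get $1.2\alpha+0.6\beta\ge0.9$. Since $(\alpha-0.6)^2+(\beta-0.3)^2\ge0$,
\[
\alpha^2+\beta^2\ge1.2\alpha+0.6\beta-0.45\ge0.45 .
\]
Every solution therefore costs at least $(29/20-11\eps)M$. Together with completeness and Theorem~\ref{thm:lc}, and after rescaling $\eps$, this proves Theorem~\ref{thm:hard}.\qed

\end{document}
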